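# Principal Angles between Spectral Subspaces of Large Random Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare two subspaces whose dimensions are proportional to the matrix size. One is a spectral subspace of a deterministic matrix $A$. The other is a spectral subspace either of $A$ plus Gaussian Wigner noise or of the sample covariance matrix with population $A$. The spectrum of $A$ is arbitrary and the noise is not small.

The limiting law of all principal angles is determined by a single quadratic equation, which is derived from a Ward identity and has a unique solution. This answers, at finite noise strength, a question which Allez and Bouchaud treated at leading order in the noise.

For a cluster of consecutive eigenvalues, the largest angle undergoes a sharp phase transition. It stays away from $\pi/2$ as long as the two gaps bounding the cluster survive the noise, and it tends to $\pi/2$ beyond that point. For Wigner noise, the overlap distance of the two subspaces is computed in closed form in the entire gapped phase.

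## 1 Introduction

Eigenvectors are usually observed through noise. If many eigenvalues lie close together, a single eigenvector cannot be recovered, and the meaningful question concerns the subspace which they span. We first review this question in perturbation theory and in random matrix theory, and then the tools from matrix models which will be used to answer it.

### 1.1 Perturbation of Eigenspaces

Let $P$ and $Q$ be orthogonal projections. The cosines of the *principal angles* between their ranges are the singular values of $QP$ on $\operatorname{ran}P$. For equal ranks, $\|P-Q\|$ is the sine of the largest angle. Hence $\|P-Q\|=1$ means that some direction has been lost completely.

The Davis–Kahan theorem [DK70] bounds this norm by the ratio between the perturbation and the spectral gap. Much better bounds hold for random perturbations [OVW18, JW20, TV25], but they do not locate the noise level at which a direction is lost. That level is known for finitely many spikes [BBP05, Pau07, BN11]. Recent work on $\sin\Theta$ distances allows the number of spikes to grow [HHY26, SR26].

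For a general spectrum, the eigenvalues are well understood. There is an explicit criterion for a gap to survive the noise, and a surviving gap separates the eigenvalues exactly [SC95, Bia97, BS99, CDFF11]. These results do not say whether the corresponding subspace survives.

### 1.2 Eigenvector Overlaps

Allez and Bouchaud [AB12] proposed to measure the stability of a subspace of proportional dimension by the distribution of all principal angles. They also introduced the *overlap distance* $D$, the mean of $-\log\cos\theta$ over the angles. They studied both at leading order in the noise. In [AB14] the formula for $D$ was extended to noise which tends to zero arbitrarily slowly.

At fixed noise strength, the mean squared overlap of two eigenvectors is known [Bia98, LP11, AB14]. It gives the first moment of $\cos^2\theta$. Each higher moment needs a longer product of resolvents, of the kind studied in [CEHK23]. To our knowledge, the law of the angles for a general spectrum has remained open.

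### 1.3 Matrix Models

A rotation of the integration variable of a matrix model yields a Ward–Takahashi identity. Such identities were used in [DGMR07, GW14] to close hierarchies of planar Schwinger–Dyson equations; see [Hoc20] for general matrix field theories. In free probability, the same identity defines Voiculescu's liberation gradient [Voi99].

Planar traces of words in two coupled matrices obey a quadratic recursion of Eynard and Orantin [EO05]. The equation found below is a resummation of that recursion, in a form which is valid for discontinuous functions of the matrices.

### 1.4 Outline of the Paper

Sec. 2 defines the two models and derives the Ward–Takahashi identity. The closed equation for the law of the angles, for arbitrary spectral windows, is **Theorem 3.2** in Sec. 3. Sec. 4 treats the largest angle. **Theorem 4.5** gives the exact threshold, which for Wigner noise of variance $t$ and a gap $U$ in the spectral measure $\mu$ of $A$ is

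$$t\,\inf_{u\in U}\int\frac{d\mu(a)}{(u-a)^2}=1 .$$

The overlap distance is computed in **Theorem 5.1** of Sec. 5. The cases which are not covered are listed in Sec. 6.

## 2 The Models

### 2.1 Large $N$-Limit

Let $A_N$ be deterministic Hermitian $N\times N$-matrices of bounded norm whose eigenvalue distribution converges to $\mu$. We consider two models.

* The *additive model* is $H_N=A_N+\sqrt t\,X_N$. Here $t>0$ and $X_N$ is a GUE matrix with entries of variance $1/N$.
* The *covariance model* is $H_N=A_N^{1/2}V_NV_N^*A_N^{1/2}$. Here $V_N$ is an $N\times N'$-matrix of independent complex Gaussians of variance $1/N'$, the ratio $N/N'$ tends to $t\in(0,1)$, and $A_N\ge\mathrm{const}>0$.

By asymptotic freeness [VDN92], normalised traces of polynomials in $(A_N,H_N)$ converge almost surely to those of a pair $(A,H)$ in a tracial von Neumann algebra $(\mathcal M,\tau)$. One has $H=A+\sqrt t\,s$ with $s$ semicircular, or $H=A^{1/2}wA^{1/2}$ with $w$ Marchenko–Pastur. In both cases the noise is free from $A$. The law of $H$ is denoted by $\mu_H$.

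For Borel sets $S,J\subset\mathbb R$ put $P=1_S(A)$ and $Q=1_J(H)$, and assume $\tau(P)>0$. Suppose that $\mu(\partial S)=\mu_H(\partial J)=0$. Approximating the indicators in $L^2$ shows that the squared cosines of the angles between $1_S(A_N)$ and $1_J(H_N)$ have an almost sure limiting law $\vartheta$ on $[0,1]$. It is determined by

$$\tau\big((1-zPQ)^{-1}\big)=1-\tau(P)+\tau(P)\int\frac{d\vartheta(\lambda)}{1-z\lambda}.\tag{2.1}$$

Both models are treated together with the following notation.

| | $\hat a$ | $b(a)$ | $c$ | $e(x)$ |
|---|---|---|---|---|
| additive | $a$ | $\sqrt t$ | $0$ | $1$ |
| covariance | $-1/a$ | $\sqrt t\,a$ | $t\int a\,d\mu$ | $\omega(x)/x$ |

Accordingly, $\hat A$ is $A$ or $-A^{-1}$. Define

$$R(\omega)=\omega+c+\int\frac{b(a)^2\,d\mu(a)}{\omega-a},\qquad \kappa(\omega)=\int\frac{b(a)^2\,d\mu(a)}{|\omega-a|^2},$$

so that $\operatorname{Im}R(\omega)=(1-\kappa(\omega))\operatorname{Im}\omega$. We use the following known facts [Bia97, Bia98, SC95, LP11].

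* The function $R$ maps $\{\operatorname{Im}\omega>0,\ \kappa(\omega)<1\}$ bijectively onto the upper half-plane.
* Its inverse $\omega(x)$ extends continuously to the real axis. In the covariance model, $\mu_H$ is supported in $(0,\infty)$ and only $x>0$ is considered.
* The measure $\mu_H$ has a continuous density, which is positive exactly where $\operatorname{Im}\omega(x)>0$.
* For bounded $f$,

$$\tau\big((x-H)^{-1}f(A)\big)=e(x)\int\frac{f(a)\,d\mu(a)}{\omega(x)-a}.\tag{2.2}$$

The next lemma is the limiting form of exact separation. We include its short proof.

**Lemma 2.1.** *If $x$ and $u=\omega(x)$ are both real, then $\kappa(u)\le1$ and $\mu_H((-\infty,x])=\mu((-\infty,u])$.*

*Proof.* Fatou's lemma gives $\kappa(u)\le1$, and in particular $\mu(\{u\})=0$. For $\operatorname{Im}x>0$ and $\omega=\omega(x)$, the difference

$$\int\log(x-h)\,d\mu_H(h)-\int\log(\omega-a)\,d\mu(a)$$

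equals, in the two models respectively,

$$\frac{(x-\omega)^2}{2t}\qquad\text{and}\qquad\frac1t\Big(\frac x\omega-1\Big)-\frac{1-t}t\log\frac x\omega .$$

Indeed, both sides vanish at infinity and have the same derivative by (2.2). In the covariance model $u>0$, because $R\le0$ on $(-\infty,0]$. Both expressions therefore have real limits at the given point. Taking imaginary parts proves the claim. ∎

### 2.2 Ward–Takahashi Identity

A *word* is a product of bounded Borel functions of $H$ and of $A$. Define a derivation on sums of words by

$$\delta f(H)=f(H)\otimes1-1\otimes f(H),\qquad \delta f(A)=0,$$

with the convention $X(Z'\otimes Z'')Y=XZ'\otimes Z''Y$.

**Proposition 2.2.** *Every sum of words $Z$ satisfies*

$$\tau\big(Z[H,\hat A]\big)=t\,(\tau\otimes\tau)(\delta Z).\tag{2.3}$$

*Moreover, $\tau(Z^\sharp)=\tau(Z)$, where $\sharp$ reverses the order of the factors in each word.*

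*Proof.* The law of $H_N$ has density $\exp\big(\frac Nt\operatorname{Tr}\hat A_NH_N\big)$ with respect to a unitarily invariant measure. In the covariance model, $t$ stands here for $N/N'$.

Let $Z$ be a polynomial in $H_N$ and $\hat A_N$. Apply the infinitesimal rotation $H_N\mapsto H_N+\varepsilon[E_{ij},H_N]$ to $\mathbb E\,Z_{ij}$, which is permitted for all matrix units by complex linearity, and sum over $i,j$. Each occurrence $Z=Z'H_NZ''$ contributes

$$\operatorname{Tr}Z'\operatorname{Tr}H_NZ''-\operatorname{Tr}Z'H_N\operatorname{Tr}Z'',$$

and the density contributes $\frac Nt\operatorname{Tr}Z[H_N,\hat A_N]$. The total has zero expectation. Dividing by $N^2$ gives (2.3) in the limit.

We may take $A_N$ diagonal. Then $H_N$ and its transpose have the same law, which proves the second claim. Both identities extend to Borel functions, since these are strong limits of uniformly bounded polynomials. ∎

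If $Y$ is a sum of words with $\|Y\|<1$, the projective tensor norm of $\delta(Y^n)$ is $O(n\|Y\|^{n-1})$. Proposition 2.2 therefore also holds for words containing $(1-Y)^{-1}$, with $\delta(1-Y)^{-1}=(1-Y)^{-1}(\delta Y)(1-Y)^{-1}$.

## 3 Schwinger–Dyson Equation for the Principal Angles

Fix non-real $x,y$. Put $G=(x-H)^{-1}$, $\hat G=(y-\hat A)^{-1}$ and

$$\langle Z\rangle=\tau(GZ\hat G),\qquad\langle Z\rangle'=\tau(\hat GZG)=\langle Z^\sharp\rangle .$$

**Lemma 3.1.** *If $\delta Z=\sum Z'\otimes Z''$, then*

$$\big(1-t\langle1\rangle\big)\big(\langle Z\rangle'-\langle Z\rangle\big)=t\sum\langle Z'\rangle\langle Z''\rangle' .\tag{3.1}$$

*Proof.* From $[G,\hat G]=G\hat G[H,\hat A]\hat GG$ and (2.3) we get

$$\langle Z\rangle'-\langle Z\rangle=\tau([G,\hat G]Z)=t\,(\tau\otimes\tau)\,\delta(\hat GGZG\hat G).$$

The three factors on which $\delta$ acts contribute as follows:

* the first $G$ gives $\langle1\rangle\langle Z\rangle'-\tau(\hat G)\tau(GZG\hat G)$;
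* the factor $Z$ gives $\sum\langle Z'\rangle\langle Z''\rangle'$;
* the second $G$ gives $\tau(\hat GGZG)\tau(\hat G)-\langle Z\rangle\langle1\rangle$.

The two terms containing $\tau(\hat G)$ cancel. ∎

Left multiplication by $H$ and right multiplication by $A$ commute on $L^2(\mathcal M)$. Their joint spectral measure assigns to each $Z\in\mathcal M$ a complex measure $\nu_Z$ on $\mathbb R\times\operatorname{supp}\mu$ with

$$\nu_Z(I\times I')=\tau\big(1_I(H)Z1_{I'}(A)\big),\qquad\|\nu_Z\|\le\|Z\|_2 .$$

For any compactly supported complex measure $\nu$ on this set, write

$$\langle\nu\rangle=\iint\frac{\nu(dh,da)}{(x-h)(y-\hat a)} .$$

This function of $x,y$ determines $\nu$, and $\langle\nu_Z\rangle=\langle Z\rangle$. Let $\nu_{11},\nu_{12},\nu_{21},\nu_{22}$ be the restrictions of $\nu$ to $J\times S$, $J\times S^c$, $J^c\times S$, $J^c\times S^c$. The only input of the following equation is the known function

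$$\langle1\rangle=e(x)\int\frac{d\mu(a)}{(\omega(x)-a)(y-\hat a)} .$$

**Theorem 3.2.** *In both models, for all $\mu$ and $t$ and all Borel sets $S,J$, the equation*

$$\langle\nu\rangle=\langle1\rangle+z\langle\nu_{11}\rangle+tz\big(\langle\nu_{12}\rangle\langle\nu_{21}\rangle-\langle\nu_{11}\rangle\langle\nu_{22}\rangle\big)\tag{3.2}$$

*has exactly one solution which is a formal power series in $z$ with compactly supported complex measures as coefficients. This series converges in total variation for $|z|<1$ and continues holomorphically to $\mathbb C\setminus[1,\infty)$. Its total mass is the generating function (2.1) of the principal angles.*

*Proof.* The coefficient of $z^0$ in (3.2) fixes the first coefficient of $\nu$. The coefficient of $z^{n+1}$ expresses the transform of the next one through the previous ones. This proves uniqueness.

Put $W=(1-zPQ)^{-1}$. The spectrum of $PQ$ lies in $[0,1]$, so $\nu_W$ has the stated analyticity and total mass. It remains to verify (3.2) for $\nu=\nu_W$ and $|z|<1$.

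Consider the column $\xi=(1,Q)^T$, the row $\eta=(1,-zP)$, and the matrix

$$\Pi=\xi W\eta=\begin{pmatrix}W&-zWP\\QW&-zQWP\end{pmatrix}.$$

Since $W=(\eta\xi)^{-1}$, we have $(1-\Pi)\xi=0$. Entrywise, $\delta\xi=\xi\otimes1-1\otimes\xi$ and $\delta\eta=0$. Therefore

$$\delta\Pi=(1-\Pi)(\delta\xi)W\eta=-(1-\Pi)\otimes\Pi,$$

where matrix indices are contracted across the tensor sign. Lemma 3.1 gives

$$(1-t\langle1\rangle)(\langle\Pi\rangle'-\langle\Pi\rangle)=-t\langle1-\Pi\rangle\langle\Pi\rangle',$$

which rearranges to

$$\big(1-t\langle\Pi\rangle\big)\big(1-t\langle1-\Pi\rangle'\big)=1-t\langle1\rangle .\tag{3.3}$$

Now $W^\sharp=1+zQWP$, while $WP$ and $QW$ are invariant under $\sharp$. Reversing the entries of $1-\Pi$ thus gives

$$(1-\Pi)^\sharp=\begin{pmatrix}-zQWP&zWP\\-QW&W\end{pmatrix}.$$

Hence the second factor in (3.3) is the adjugate of the first, and

$$\det\big(1-t\langle\Pi\rangle\big)=1-t\langle1\rangle .\tag{3.4}$$

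Written out, this is

$$\langle W\rangle=\langle1\rangle+z\langle QWP\rangle+tz\big(\langle QW\rangle\langle WP\rangle-\langle W\rangle\langle QWP\rangle\big).$$

Multiplying $W$ by $Q$ on the left restricts $\nu_W$ to $h\in J$, and multiplying by $P$ on the right restricts it to $a\in S$. This gives (3.2). ∎

**Example 3.3.** Suppose that $\mu$ has two atoms $a_1\in S$ and $a_2\notin S$. Suppose also that a contour $\gamma$ in the resolvent set of $H$ encloses exactly the part of the spectrum in $J$. Then (3.2) can be solved by a scalar factorisation.

Write $\langle\nu_{ij}\rangle=f_{ij}(x)/(y-\hat a_j)$ and put

$$g_1=\tau(GQ),\qquad g_2=\tau(G(1-Q)),\qquad\zeta=\frac{tz}{\hat a_1-\hat a_2}.$$

From $W(1-zPQ)=1$ we obtain $(1-z)f_{11}+f_{12}=g_1$ and $f_{21}+f_{22}=g_2$. The residue of (3.2) at $y=\hat a_1$ then becomes

$$(1-\zeta g_1-z\zeta f_{11})(1-z+\zeta g_2-z\zeta f_{21})=E_z,$$

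where $E_z=(1-\zeta g_1)(1-z+\zeta g_2)-z\zeta\,\tau(GP)$ is a known function of $x$. The first factor is holomorphic outside $\gamma$ and the second inside. For small $z$ both are close to $1$. Integrating the logarithm gives

$$\tau\big((1-zPQ)^{-1}\big)=1-\tau(Q)-\frac1\zeta\oint_\gamma\frac{dx}{2\pi\mathrm i}\log E_z(x).$$

## 4 The Largest Angle

**Definition 4.1.** A *gap* is a connected component of $\mathbb R\setminus\operatorname{supp}\mu$, the two unbounded ones included. A *cluster* is the part $S$ of $\operatorname{supp}\mu$ between two gaps $U_1<U_2$. Let $\alpha_i$ be the value of the distribution function of $\mu$ on $U_i$. The *matching window* of $H$ is

$$J=\{h:\ \alpha_1<\mu_H((-\infty,h])<\alpha_2\},$$

and the *critical noise* is

$$t_c=\min_{i=1,2}\ \sup_{u\in U_i}\frac t{\kappa(u)} .$$

Since $\kappa$ is proportional to $t$, the number $t_c$ depends only on $\mu$ and the cluster. An unbounded gap contributes $+\infty$.

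### 4.1 Closed Gap

In this subsection $S$ and $J$ are still arbitrary. Suppose that $\|P-Q\|<1$. Let $\Xi$ be the inverse of $PQP$ in $P\mathcal MP$, and put $\Gamma=Q\Xi$.

The operator $\Gamma Q=Q\Xi Q$ is a subprojection of $Q$, and $Q-\Gamma Q$ is orthogonal to $P$. Since $\|P-Q\|<1$, this forces $\Gamma Q=Q$. Furthermore,

$$\|\Gamma\|^2=\|\Xi\|\le(1-\|P-Q\|^2)^{-1}.$$

**Lemma 4.2.** *Let $f=f(H)$ and $g=g(H)$ be bounded Borel functions supported in $J$ and $J^c$, respectively. Then*

$$\tau\big(f\,\Gamma g\,[H,\hat A]\big)=-t\,\tau(f)\tau(g).\tag{4.1}$$

*Proof.* We have $\delta\Xi=-\Xi(\delta Q)\Xi$, so that $\delta\Gamma=(1-\Gamma)(\delta Q)\Xi=-(1-\Gamma)\otimes\Gamma$. The Leibniz rule gives

$$(\tau\otimes\tau)\,\delta(f\Gamma g)=\tau(f\Gamma)\big(\tau(\Gamma g)-\tau(g)\big).$$

Here $\tau(f\Gamma)=\tau(f)$ because $\Gamma Q=Q$, and $\tau(\Gamma g)=0$ because $gQ=0$. The claim follows from (2.3). ∎

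**Proposition 4.3.** *If $\|P-Q\|<1$, then every point $x_0$ in the support of $1_J\mu_H$ satisfies*

$$t\int_{J^c}\frac{d\mu_H(h)}{|h-x_0|}\le\frac{2\|\hat A\|}{1-\|P-Q\|^2}.$$

*In particular, $\|P-Q\|=1$ whenever $J$ is an interval with an endpoint at which the density of $H$ is positive.*

*Proof.* Put $L=[H,\hat A]=-L^*$. There is a function $p$ with $|p|\le\|\hat A\|$ such that $\tau(\hat Af(H))=\int fp\,d\mu_H$ for all bounded $f$. For $\varepsilon>0$, choose

$$f=1_{J\cap(x_0-\varepsilon,x_0+\varepsilon)},\qquad g(h)=\frac{1_{J^c}(h)}{|h-x_0|+\varepsilon}.$$

Then $\tau(f)>0$. Applying (2.3) to $Z=fLg^2=(fH)\hat Ag^2-f\hat A(Hg^2)$ gives

$$\|gLf\|_2^2=t\iint f(h)g(h')^2(h-h')\big(p(h)-p(h')\big)\,d\mu_H(h)\,d\mu_H(h').$$

On the support of $f$ we have $|h-h'|\,g(h')^2\le g(h')$. The right-hand side is therefore at most $2t\|\hat A\|\tau(f)\tau(g)$. By (4.1) and the Cauchy–Schwarz inequality,

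$$t^2\tau(f)^2\tau(g)^2\le\|f\Gamma\|_2^2\,\|gLf\|_2^2\le2t\|\hat A\|\,\|\Gamma\|^2\tau(f)^2\tau(g).$$

Hence $t\,\tau(g)\le2\|\hat A\|\|\Gamma\|^2$. Letting $\varepsilon\to0$ proves the inequality. At an endpoint of positive density, the integral diverges. ∎

### 4.2 Open Gap

The converse cannot be obtained by comparing the norm of the noise with the gap, since $t_c$ can be arbitrarily large for a gap of given width. We work instead in the variable $\omega$, in which the resolvent factorises on Fock space. Factorisations of this kind were used by Haagerup [Haa97] for the $R$-transform.

**Proposition 4.4.** *Let $u_1<u_2$ lie outside $\operatorname{supp}\mu$ and satisfy $\kappa(u_i)<1$. In the covariance model, assume $u_1>0$. Put $x_i=R(u_i)$, $S=(u_1,u_2)$ and $J=(x_1,x_2)$. Then $x_1<x_2$, neither point lies in the spectrum of $H$, and $\|P-Q\|<1$.*

*Proof.* **Step 1: factorisation.** Let $\mathcal F=\bigoplus_{n\ge1}L^2(\mu)^{\otimes n}$. Let $A$ act on the first tensor factor, and put $\ell\xi=1\otimes\xi$. Then $\ell^*f(A)\ell=\int f\,d\mu$.

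The free product construction [VDN92] identifies $\mathcal F$ with $L^2(\mathcal M)$, where $s=\ell+\ell^*$, or $w=(1+\sqrt t\,\ell)(1+\sqrt t\,\ell^*)$. With $b=b(A)$, define

$$K=A+c+b\ell+\ell^*b .$$

In the additive model $K=H$. In the covariance model $H=YY^*$ and $K=Y^*Y$, with the invertible operator $Y=A^{1/2}(1+\sqrt t\,\ell)$. In that case $H$ and $K$ have the same spectrum, and $\operatorname{ran}Q=Y\operatorname{ran}1_J(K)$.

With $m=(\omega-A)^{-1}$, multiplying out shows that

$$R(\omega)-K=(1-\ell^*bm)(\omega-A)(1-mb\ell),\qquad\|mb\ell\|^2=\|\ell^*bm\|^2=\kappa(\omega).\tag{4.2}$$

Let $\mathcal C$ be the circle with diameter $[u_1,u_2]$. On $\mathcal C$, the quantity $|\omega-a|^2$ is affine in $\operatorname{Re}\omega$. Hence $\kappa$ is convex in $\operatorname{Re}\omega$, and $\max_{\mathcal C}\kappa<1$. By (4.2), the curve $R(\mathcal C)$ avoids the spectrum of $K$.

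The Cauchy–Schwarz inequality gives

$$x_2-x_1=(u_2-u_1)\Big(1-\int\frac{b^2\,d\mu}{(u_1-a)(u_2-a)}\Big)>0 .$$

In the covariance model, the same computation for the pair $0,u_1$ gives $x_1>0$. The upper and lower arcs of $\mathcal C$ are mapped into the upper and lower half-planes. Thus $R(\mathcal C)$ winds once around every point of $J$. Finally, $\omega(x_i)=u_i$, and Lemma 2.1 gives $\tau(P)=\tau(Q)$.

**Step 2: a Toeplitz estimate.** Let $\mathcal H_-\subset L^2(\mathcal C,\mathcal F)$ be the Hardy space of functions which are holomorphic outside $\mathcal C$ and vanish at infinity. Let $[\,\cdot\,]_-$ be the orthogonal projection onto it, and put $Mf=[mf]_-$. The letter $C$ denotes constants independent of the vectors involved.

The function $1/(\omega-a)$ is holomorphic outside $\mathcal C$ if $a\in S$, and inside otherwise. For $f\in\mathcal H_-$ and $\xi\in\mathcal F$ this gives

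$$M\big((\omega-A)f-\xi\big)=f-mP\xi,\qquad PMf=mPf .\tag{4.3}$$

Moreover, $(\omega-A)Mf-f$ is constant. Indeed, it equals $-(\omega-A)(mf-Mf)$, which is holomorphic inside $\mathcal C$, and it is also holomorphic and bounded outside.

By (4.2), the operators $Mb\ell$ and $\ell^*bM$ on $\mathcal H_-$ have norm less than $1$. The operators $\ell^*bM$ and $M\ell^*b$ have the same non-zero spectrum. So both $1-Mb\ell$ and $1-M\ell^*b$ are invertible.

Put $B=A+\ell^*b$. If $f\in\mathcal H_-$ and $(\omega-B)f=\xi$ is constant, then (4.3) gives $(1-M\ell^*b)f=mP\xi$. We conclude that

$$f\in\mathcal H_-,\quad(\omega-B)f=\xi\qquad\Longrightarrow\qquad\|f\|\le C\|P\xi\|.\tag{4.4}$$

**Step 3: from $K$ to $B$.** Let $\omega_0$ be the centre of $\mathcal C$, and let $h\in J\cap\operatorname{spec}K$. By Step 1, the function

$$\log\frac{R(\omega)-h}{\omega-\omega_0}$$

is single-valued and holomorphic near $\mathcal C$. Let $L_-(\omega,h)$ be the negative part of its Laurent series about $\omega_0$. It depends continuously on $h$. Put

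$$\psi(\omega,h)=\frac{e^{-L_-(\omega,h)}}{\omega-\omega_0}.$$

Then $\psi$ has no zeros outside $\mathcal C$, it behaves like $1/\omega$ at infinity, and $(R(\omega)-h)\psi(\omega,h)$ is holomorphic inside $\mathcal C$.

For $v\in\operatorname{ran}1_J(K)$, define $F=\psi(\omega,K)v\in\mathcal H_-$. Then $v=\lim_{\omega\to\infty}\omega F$ and $[(R-K)F]_-=0$. Since $R-K=\omega-A-b\ell-\ell^*b+\ell^*bmb\ell$, the last equation reads

$$(\omega-A)F-b\ell F-\ell^*bF+\ell^*bMb\ell F=v .$$

Put $\varphi=(1-Mb\ell)F$. As $(\omega-A)Mb\ell F-b\ell F$ is constant, $(\omega-B)\varphi$ is a constant vector $\varphi_0$. Furthermore,

$$\|v\|\le C\|F\|\le C\|\varphi\|,\qquad P\varphi=P(1-mb\ell)F,\tag{4.5}$$

where the last identity follows from (4.3).

**Step 4: conclusion.** In the additive model, $\varphi_0=\lim_{\omega\to\infty}\omega\varphi$, and (4.5) gives $P\varphi_0=Pv$. By (4.4) and (4.5), $\|v\|\le C\|Pv\|$ for all $v\in\operatorname{ran}Q$.

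In the covariance model, the point $0$ lies outside $\mathcal C$, and $\varphi_0=-B\varphi(0)$. The function

$$f=\frac{\varphi(0)-\varphi}{\omega}$$

belongs to $\mathcal H_-$ and satisfies $(\omega-B)f=\varphi(0)$. We have $\varphi=\varphi(0)-\omega f$ and $\varphi(0)=\lim_{\omega\to\infty}\omega f$. So (4.4) gives

$$\|\varphi\|\le C\|f\|\le C\|P\varphi(0)\|.$$

Since $m(0)b=-\sqrt t$, equation (4.5) gives $P\varphi(0)=A^{-1/2}PYF(0)$. Therefore

$$\|YF(0)\|\le C\|v\|\le C\|PYF(0)\|.$$

The operator $\psi(0,K)$ is invertible on $\operatorname{ran}1_J(K)$, so $YF(0)$ runs through all of $\operatorname{ran}Q$.

In both models we have shown that $QPQ\ge C^{-2}Q$. The partial isometry $V=PQ(QPQ)^{-1/2}$ satisfies $V^*V=Q$ and $VV^*\le P$. Equality of traces forces $VV^*=P$. Hence $PQP=V(QPQ)V^*\ge C^{-2}P$, and the two bounds together give $\|P-Q\|<1$. ∎

### 4.3 The Phase Transition

**Theorem 4.5.** *In both models, let $S$ be a cluster and $J$ its matching window. Then*

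$$\|P-Q\|<1\quad\text{for }t<t_c,\qquad\qquad\|P-Q\|=1\quad\text{for }t>t_c .$$

*Proof.* For $t<t_c$, choose $u_i\in U_i$ with $\kappa(u_i)<1$. In the covariance model we can take $u_1>0$, because $\kappa(0)=t<1$. By Lemma 2.1, the interval $(R(u_1),R(u_2))$ agrees with $J$ up to a $\mu_H$-null set. Proposition 4.4 applies.

For $t>t_c$, one of the gaps $U_i$ is bounded and satisfies $\inf_{U_i}\kappa>1$. By monotone and dominated convergence, $\kappa>1$ also holds at the two endpoints of $U_i$. Let $x$ be the endpoint of $J$ with $\mu_H((-\infty,x])=\alpha_i$.

Suppose that the density of $H$ vanishes at $x$. Then $u=\omega(x)$ is real, and Lemma 2.1 gives $\kappa(u)\le1$ and $\mu((-\infty,u])=\alpha_i$. The second condition places $u$ in the closure of $U_i$, which contradicts the first. The density is therefore positive at $x$, and Proposition 4.3 applies. ∎

To return to finite matrices, assume that $A_N$ has no outliers: its spectrum eventually lies in every neighbourhood of $\operatorname{supp}\mu$. Then the norms of all polynomials in $(A_N,H_N)$ also converge almost surely, by strong asymptotic freeness [CM14].

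**Corollary 4.6.** *Assume that $A_N$ has no outliers. Let $P_N$ project onto the eigenvectors of $A_N$ belonging to a cluster, and let $Q_N$ project onto the eigenvectors of $H_N$ with the same indices. Almost surely, the largest principal angle converges to a limit smaller than $\pi/2$ if $t<t_c$, and to $\pi/2$ if $t>t_c$.*

*Proof.* For $t<t_c$, take $S=(u_1,u_2)$ and $J=(x_1,x_2)$ as above. Both indicators are continuous near the limiting spectra, so

$$\|P_N-1_J(H_N)\|\to\|P-Q\|<1 .$$

In particular, the ranks eventually agree. The same argument applies to the cluster consisting of everything below $U_1$, if it is non-empty. Hence the indices agree too, and $Q_N=1_J(H_N)$ for large $N$.

For $t>t_c$, the difference $Q_N-1_J(H_N)$ has rank $o(N)$. So all moments of $P_N-Q_N$ converge to those of $P-Q$, which gives $\liminf\|P_N-Q_N\|\ge\|P-Q\|=1$. ∎

**Remark 4.7.** Gaussianity was used only to establish properties of the limiting pair $(A,H)$. Theorem 3.2 therefore describes every ensemble with the same limit, including GOE noise. Corollary 4.6 holds whenever norms converge as well, for example for the complex Wigner matrices of [BC17].

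## 5 Solution for the Overlap Distance

We now consider the additive model with a cluster $S$ and $t<t_c$. By Corollary 4.6, the cosines stay away from zero. The overlap distance of [AB12] therefore converges to

$$D=-\frac{\tau(P\log PQP)}{2\tau(P)},$$

where the logarithm is taken on $\operatorname{ran}P$. Let $\mathcal C$ be the circle from Proposition 4.4. Define

$$k(\omega,\omega')=t\int\frac{d\mu(a)}{(\omega-a)(\omega'-a)},\qquad c_n=\int\Big(\oint_{\mathcal C}\frac{d\omega}{2\pi\mathrm i}\prod_{j=1}^n\frac1{\omega-a_j}\Big)^2d\mu(a_1)\cdots d\mu(a_n).$$

The inner integral is the divided difference of the indicator of the cluster at $a_1,\dots,a_n$, so $c_n$ does not depend on $t$. The Cauchy–Schwarz inequality gives $|k|<1$ on $\mathcal C\times\mathcal C$.

**Theorem 5.1.** *For all $t<t_c$,*

$$2\tau(P)\,D=\sum_{n=2}^\infty\frac{c_n\,t^{n-1}}{n(n-1)}=\frac1t\oint_{\mathcal C}\oint_{\mathcal C}\frac{d\omega\,d\omega'}{(2\pi\mathrm i)^2}\big((1-k)\log(1-k)+k\big).$$

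*Proof.* Write $H=A+\lambda s$ with $\lambda=\sqrt t$, and put $\Phi=\tau(P\log PQP)$. The points $u_1,u_2$ are admissible for all smaller $t$ as well. By Proposition 4.4, $Q$ depends smoothly on $\lambda$, and $PQP$ stays invertible on $\operatorname{ran}P$. At $\lambda=0$ we have $\Phi=0$.

Let $E$ be the spectral measure of $H$. Differentiating the Riesz integral for $Q$ gives

$$\frac{d\Phi}{d\lambda}=\tau\Big(\Xi\,\frac{dQ}{d\lambda}\Big)=2\operatorname{Re}\iint_{J\times J^c}\frac{\tau\big(E(dh)\,\Gamma\,E(dh')\,s\big)}{h-h'} .$$

In the numerator, $s$ may be replaced by $-A/\lambda$, because $E(dh')HE(dh)=0$. Lemma 4.2 states that on $J\times J^c$,

$$\tau\big(E(dh)\,\Gamma\,E(dh')\,A\big)=t\,\frac{d\mu_H(h)\,d\mu_H(h')}{h-h'} .$$

It follows that

$$-\frac{d\Phi}{dt}=I:=\iint_{J\times J^c}\frac{d\mu_H(h)\,d\mu_H(h')}{(h-h')^2}.\tag{5.1}$$

To evaluate $I$, put $x=R(\omega)$ and $x'=R(\omega')$ with $\omega,\omega'\in\mathcal C$. Let $\{\,\cdot\,\}$ denote the double contour integral divided by $(2\pi\mathrm i)^2$. By (2.2), $\tau((x-H)^{-1})=(x-\omega)/t$. Hence

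$$\Delta:=\frac1{1-k}=\frac{\omega-\omega'}{x-x'}=1+t\int\frac{d\mu_H(h)}{(x-h)(x'-h)} .$$

The residue theorem gives

$$\{(\Delta-1)^2dx\,dx'\}=2t^2I,\qquad\{(\Delta-1)\,dx\,dx'\}=t\,\tau(Q)=t\,\tau(P)=\{k\,d\omega\,d\omega'\}.$$

Differentiating $1-k=(x-x')/(\omega-\omega')$ logarithmically shows that

$$\Delta^2R'(\omega)R'(\omega')=1+(\omega-\omega')^2\,\partial_\omega\partial_{\omega'}\log(1-k).$$

Two integrations by parts yield $\{\Delta^2dx\,dx'\}=-2\{\log(1-k)\,d\omega\,d\omega'\}$. Since $\{dx\,dx'\}=0$ and $\{k^nd\omega\,d\omega'\}=c_nt^n$, we arrive at

$$t^2I=\big\{(-\log(1-k)-k)\,d\omega\,d\omega'\big\}=\sum_{n=2}^\infty\frac{c_nt^n}n .$$

Integrating (5.1) from $0$ to $t$ gives the series. The contour integral follows from $\sum_{n\ge2}k^n/(n(n-1))=(1-k)\log(1-k)+k$. ∎

**Example 5.2.** The theorem can be checked in two known limits. The first term of the series is

$$D=\frac t{2\mu(S)}\iint_{S\times S^c}\frac{d\mu(a)\,d\mu(a')}{(a-a')^2}+O(t^2),$$

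which is the perturbative formula of [AB12].

Next, take $\mu=\varepsilon\delta_a+(1-\varepsilon)\delta_0$ with $a>0$, and the cluster $S=\{a\}$. Then

$$t_c=\frac{a^2}{\big(\varepsilon^{1/3}+(1-\varepsilon)^{1/3}\big)^3}.$$

As $\varepsilon\to0$, we have $t_c\to a^2$ and $c_n/\varepsilon\to n\,a^{-2(n-1)}$. The series becomes $2D=-\log(1-t/a^2)$. This reproduces the threshold and the squared overlap $1-t/a^2$ of a single spike [BN11].

## 6 Conclusion and Outlook

The principal angles of spectral subspaces of proportional dimension are governed by the quadratic equation (3.2), or equivalently by the determinant identity (3.4). For a general spectrum this characterises their law implicitly. We have solved the equation explicitly only in Example 3.3.

Two quantities are explicit for every spectrum: the threshold for the largest angle and, in the additive model, the overlap distance. The threshold coincides with the point at which a gap bounding the cluster closes. Below that point, no direction of the subspace is lost, however large the noise is compared with the width of the gap.

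Theorem 4.5 leaves out the critical value $t=t_c$ and covariance models with $t\ge1$. It also leaves out unions of several clusters which are not adjacent, since these cannot be enclosed by a single circle. We do not know whether the threshold is the same in that case. Theorem 5.1 is proved only for the additive model.
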